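\documentclass[11pt]{article}
\usepackage{geometry,enumerate,mathtools,mathrsfs,amssymb,amsthm,hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Pn}{\mathbf{P}_n}
\newcommand{\En}{\mathbf{E}_n}
\newcommand{\N}{\mathbf{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\hat\pi}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A one-spine criterion for the convergence of spatial branching
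processes to the Continuum Random Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study discrete-time branching processes with types in a Polish space and a
positive harmonic function $h$. We show that the $h$-weighted family tree
converges to the Brownian Continuum Random Tree if and only if a weak law of
large numbers holds along a single spine. For a critical process with an ergodic
spine, it follows that the tree with its counting measure converges as soon as
the averaged variance $\Sigma^2$ is positive and finite. This proves a conjecture
of Foutel-Rodier, with no bound on $h$ and no uniform mixing. Convergence in the
Gromov--Hausdorff--Prohorov topology, conditional on survival, can fail in this
generality. We prove that it is equivalent to Kolmogorov's estimate at the
initial type, and we give a sharp criterion for that estimate.
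\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

Let $E$ be a Polish space. In a spatial branching process, a particle of type
$x\in E$ has a random finite family of children, whose types form a point process
$\Xi=\sum_i\delta_{\xi_i}$ with a law depending on $x$, and distinct particles
reproduce independently. We write $\P_x$ for the law of the process started from
one particle of type $x$. The family tree is $T$, with root $\rho$, graph distance
$d$ and types $(X_v)_{v\in T}$. Its $n$-th generation $U_n$ has size $Z_n$, and
$Mf(x)=\E_x[\langle\Xi,f\rangle]$ is the mean kernel.

When does $T$ rescale to the Brownian Continuum Random Tree (CRT)? For one type,
criticality and finite variance suffice \cite{aldous}, and the same holds for
finitely many types \cite{miermont}. De Raph\'elis \cite{raphelis} treated
countably many types under two tail conditions on the returns to a fixed type,
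and Powell \cite{powell} treated branching diffusions in a bounded domain.

Foutel-Rodier \cite{FR} obtained a result for general type spaces. He assumes
that $M$ has a bounded harmonic function $h$, that $M^nf$ converges uniformly,
and that all moments of the offspring number are bounded. He proves convergence
in the Gromov-vague topology, and in the Gromov--Hausdorff--Prohorov (GHP)
topology if a uniform version of Kolmogorov's survival estimate is assumed as
well. He conjectures \cite[Remark~1]{FR} that the first result only needs a
certain variance $\Sigma^2$ to be finite, so that $h$ may be unbounded and higher
moments may be infinite. Horton and Powell \cite{HP} have since proved an
invariance principle in continuous time with bounded second moments. They keep
$h$ bounded, and assume uniform exponential convergence of the mean semigroup,
almost sure extinction, and irreducibility and regularity conditions.

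This article has three aims.
\begin{itemize}
\item Characterise convergence to the CRT, assuming only that a positive harmonic
function exists.
\item Prove the conjecture of \cite{FR}, with uniform convergence of $M^n$
weakened to ergodicity.
\item Determine when the convergence also holds in the GHP topology.
\end{itemize}

\subsection{Invariance principles}

Throughout, $h\colon E\to(0,\infty)$ is measurable and $Mh=h$. We call
$h_v=h(X_v)$ the \emph{weight} of $v$. The \emph{spine} \cite{LPP,BK} is the
following process, with law $\Q_x$. Set $\zeta_0=x$. Given $\zeta_{j-1}=y$, draw a
family from the law of $\Xi$ under $\P_y$ biased by $\langle\Xi,h\rangle$, and
pick one child with probability proportional to its weight. Let $\zeta_j$ be the
type of that child and $B_j$ the total weight of its siblings, and put
$A_j=B_1+\dots+B_j$. The chain $(\zeta_j)$ has kernel $Qf=M(hf)/h$.

For $\beta>0$, let $\N$ be the infinite law of the free Brownian CRT with variance
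$2\beta$, for which $\N(\hgt>t)=1/(\beta t)$, where $\hgt$ is the height. Let
$\N_\pi$ be the same with independent marks of law $\pi$. A superscript $(R)$
restricts a space to the ball of radius $R$ around its root. These objects and the
topologies are recalled in Section~\ref{S:mmm}.

Our first result concerns the weighted tree
$\T_n^h=(T,d/n,\rho,n^{-2}\sum_vh_v\delta_v)$.

\begin{theorem}\label{thm:criterion}
Fix $\beta>0$. Let the offspring law, the function $h$ and the initial type $x_n$
all depend on $n$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item For every $t>0$,
\begin{equation}\label{L}\tag{L}
\frac1n\max_{j\le tn}\big(|A_j-2\beta j|+h(\zeta_j)\big)\longrightarrow0
\quad\text{in $\Q_{x_n}$-probability.}
\end{equation}
\item For every $R>0$, $\frac{n}{h(x_n)}\Law_{x_n}\big(\T_n^{h,(R)}\big)\to\N^{(R)}$
vaguely in the Gromov-weak topology.
\end{enumerate}
\end{theorem}

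No moment condition appears here. Since $h$ may be multiplied by a constant
depending on $n$, every normalisation of the mass is covered.

We now fix the offspring law and turn to the setting of the conjecture.

\begin{assumption}\label{ass}
The function $h$ is continuous. There is a probability measure $\pi$ with
$\pi M=\pi$ and $\langle\pi,h\rangle=1$, and the $Q$-invariant law $\hp=h\pi$ is
ergodic for $Q$.
\end{assumption}

Continuity is no restriction, because a Borel function is continuous for some
finer Polish topology with the same Borel sets \cite[Theorem~13.11]{kechris}. Set
\[
\gamma(x)=\E_x\Big[\sum_{i\ne j}h(\xi_i)h(\xi_j)\Big],\qquad
\Sigma^2=\langle\pi,\gamma\rangle=\Q_{\hp}[B_1],\qquad \beta=\Sigma^2/2 .
\]
As in \cite{FR}, the rescaled tree and the rescaled $n$-th generation are
\[
\bar\T_n=\Big(T,\frac dn,\rho,\frac1{n^2}\sum_{v\in T}\delta_{(v,X_v)}\Big),\qquad
\bar\U_n=\Big(U_n\cup\{\rho\},\frac dn,\rho,\frac1n\sum_{v\in U_n}\delta_{(v,X_v)}\Big).
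\]
Call $x$ \emph{regular} if, in $\Q_x$-probability and for all $\phi\in C_b(E)$,
\[
\frac{A_n}n\to\Sigma^2,\qquad \frac1n\sum_{j<n}\phi(\zeta_j)\to\hp(\phi),
\qquad\text{and if}\quad\frac1n\sum_{j<n}\E_x[Z_j]\to h(x).
\]
A statement about one generation needs some aperiodicity. Call a regular $x$
\emph{mixing} if $\E_x[Z_n]\to h(x)$ and
$\sup_j\Q_x|Q^m\phi(\zeta_j)-\hp(\phi)|\to0$ as $m\to\infty$, for all
$\phi\in C_b(E)$.

\begin{theorem}\label{thm:ergodic}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}[\rm (i)]
\item Let $0<\Sigma^2<\infty$. Then $\pi$-almost every $x$ is regular. For every
regular $x$ and every $R>0$,
\[
n\Law_x\big(\bar\T_n^{(R)}\big)\longrightarrow h(x)\N_\pi^{(R)}
\]
vaguely in the marked Gromov-weak topology. For $\pi$-almost every $x$ this also
holds for the whole tree, without restriction to a ball.
\item Let $0<\Sigma^2<\infty$ and let $x$ be mixing. (Almost every $x$ is mixing
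if $Q$ is $\hp$-irreducible and aperiodic.) There is $\eta_n\to0$ such that
$n\P_x(Z_n\ge\eta_nn)\to2h(x)/\Sigma^2$. Given this event, $\bar\U_n$ converges in
law, in the marked Gromov-weak topology, to the Brownian coalescent point process
(CPP) with variance $\Sigma^2$ and marks $\pi$.
\item If $\Sigma^2=\infty$, then $n\P_x(|T|>\eps n^2)\to0$ for all $\eps>0$ and
$\pi$-almost every $x$.
\end{enumerate}
\end{theorem}

Points (i) and (ii) prove the conjecture, and (iii) shows that $\Sigma^2<\infty$ is
necessary on this scale. The words ``almost every'' cannot be dropped, since
Assumption~\ref{ass} leaves the process essentially free on a $\pi$-null set.
Corollary~\ref{cor} gives conditions under which every $x$ is covered.

For the GHP topology, \cite{FR} assumes Kolmogorov's estimate uniformly over $E$.
A one-sided bound at the initial type is enough, and it is also necessary.

\begin{theorem}\label{thm:GHP}
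Suppose that Assumption~\ref{ass} holds, that $0<\Sigma^2<\infty$, and that $x$ is
regular. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $\limsup_n n\P_x(Z_n>0)\le2h(x)/\Sigma^2$.
\item $\Law_x(\bar\T_n\mid Z_n>0)\to\N_\pi(\,\cdot\mid\hgt>1)$ in the marked
Gromov-weak topology.
\item The convergence in {\rm (b)} holds in the marked GHP topology.
\end{enumerate}
If they hold, then $n\P_x(Z_n>0)\to2h(x)/\Sigma^2$ and
$n\Law_x(\bar\T_n)\to h(x)\N_\pi$ vaguely in the marked GHP topology. If $x$ is also
mixing, then $\bar\U_n$ given $\{Z_n>0\}$ converges in that topology to the marked
Brownian CPP.
\end{theorem}

It remains to decide when (a) holds. For a Borel set $C\subseteq E$, let $G(n,r)$ be
the event that, within the first $n$ generations, some ancestral line has $r$
successive vertices with types outside $C$. Let $L_C$ be the supremum of $|v|$ over
the vertices $v$ such that $X_u\notin C$ for all $\rho\prec u\preceq v$. A property
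holds \emph{uniformly on $C$} if it holds along every sequence $x_n\in C$.

\begin{theorem}\label{thm:survival}
Fix the offspring law, $h$ and $\beta>0$. Let $C\neq\emptyset$ be such that
$\inf_Ch>0$ and \eqref{L} holds uniformly on $C$.
\begin{enumerate}[\rm (i)]
\item We have $n\P_y(Z_n>0)\to h(y)/\beta$ uniformly on $C$, provided that
\begin{equation}\label{G}\tag{G}
\forall\eps>0,\qquad n\sup_{y\in C}\P_y\big(G(n,\lceil\eps n\rceil)\big)\to0 .
\end{equation}
Condition \eqref{G} holds if $n^2\sup_{y\in C}\P_y(L_C\ge n)\to0$.
\item Suppose that the longest run of times $j\le n$ with $\zeta_j\notin C$ is $o(n)$
in probability, uniformly on $C$. Then \eqref{G} is also necessary for the
convergence in {\rm (i)}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that Assumption~\ref{ass} holds and that $0<\Sigma^2<\infty$.
\begin{enumerate}[\rm (i)]
\item If $\pi(\{x\})>0$, then $x$ is regular, and {\rm (a)--(c)} hold if and only if
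$n^2\P_x(L_{\{x\}}\ge n)\to0$.
\item Suppose that a finite function $V\ge\max(1,h)$ satisfies $\pi(V)<\infty$,
$MV\le cV$ for some constant $c$, and
\begin{equation}\label{eq:unif}
\sup_{y\in E}\frac{|M^nf(y)-h(y)\pi(f)|}{V(y)}\longrightarrow0
\end{equation}
for each measurable $f$ with $|f|\le V$. Then every $x$ is mixing and satisfies
{\rm (a)--(c)}.
\item Suppose that $h$ is bounded, $\gamma$ is continuous,
$\sup_y\E_y[|\Xi|^3]<\infty$, and \eqref{eq:unif} holds with $V$ constant for each
$f\in C_b(E)$. Then every $x$ is mixing and satisfies {\rm (a)--(c)}, and
$n\P_x(Z_n>0)\to2h(x)/\Sigma^2$ uniformly on $E$.
\end{enumerate}
\end{corollary}

In (ii) and (iii) ergodicity is automatic, since \eqref{eq:unif} makes $\hp$ the only
invariant law of $Q$. Point (iii) recovers Theorems~1.1 and~1.2 of \cite{FR}, and
shows that Assumption~2 of that paper follows from its
Assumption~1.\footnote{The continuity hypothesis in \cite{FR} is written for
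$x\mapsto\E_x[|\Xi|^2]$. The function to which the convergence of $M^n$ is applied
in its proof is $\gamma$, so we read the hypothesis as continuity of $\gamma$.}
Point (ii) contains the discrete-time analogue of the hypotheses of \cite{HP}, and
allows $h$ and the second moments to be unbounded. Point (i) shows that, for
convergence to the CRT, the first tail condition of \cite{raphelis} is necessary
and the second is not needed. For the survival probability alone, the role of this
tail condition is known from age-dependent processes \cite{vatutin,sagitov}.

\begin{remark}
Finiteness of $\Sigma^2$ does not imply (a)--(c). Take $E=\{0,1,\dots\}$ and a law
$\varrho$ on $E$ with finite mean. A particle of type $k\ge1$ has one child, of type
$k-1$. A particle of type $0$ has no child or two children with equal
probabilities, and their types are independent with law $\varrho$. This is a
Bellman--Harris process, with $h\equiv1$, $\pi(k)\propto\varrho([k,\infty))$ and
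$\Sigma^2=\pi(0)$. Theorem~\ref{thm:ergodic} applies. By Corollary~\ref{cor}(i),
however, (a)--(c) hold at $0$ only if $n^2\varrho([n,\infty))\to0$.
\end{remark}

\begin{remark}
We do not treat continuous time, nor the stable limits which are expected in
\cite{FR} when $\Sigma^2=\infty$.
\end{remark}

\subsection{Main proof ideas: pruning along one spine}

As in \cite{FR} we use the method of moments, and as in \cite{BFS} we apply it
after a truncation. Our truncation depends on the whole ancestral line: we remove
a vertex when the sibling weight accumulated along its line departs from a linear
function. In the pruned tree, sampled vertices can be summed out from right to
left, and each one branches off the previous line at a uniform height. All error
terms are controlled by one inequality, Lemma~\ref{lem:domination}, which bounds a
$k$-fold sum by an expectation for a single spine. No formula with several spines
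is needed.

For the GHP topology, we show that the subtrees of macroscopic mass already
account for the whole of $2h(x)/\Sigma^2$ in Kolmogorov's estimate. Under (a) there
is therefore no room for long subtrees of small mass.

Sections~\ref{S:spine} and~\ref{S:mmm} contain preliminaries.
Theorem~\ref{thm:criterion} is proved in Section~\ref{S:moments}, and the other
results in Section~\ref{S:proofs}.

\section{Preliminaries on the spine}\label{S:spine}

We order each family uniformly at random, which does not change the metric spaces,
and we write $<$ for the lexicographic order on $T$. A vertex counts among its own
ancestors and descendants unless we say ``strict''. Let $A^+(v)$ be the total weight
of the right siblings of the ancestors of $v$. Define $A^-(v)$ likewise with left
siblings, and put $A=A^++A^-$. Let $W_\ell=\sum_{|v|=\ell}h_v$.

The \emph{record} of $v$ consists of its label and the ordered families of its
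strict ancestors. Let $w_\ell$ be the $\ell$-th vertex of the spine, so that
$A_\ell=A(w_\ell)$, and set $A^\pm_\ell=A^\pm(w_\ell)$. For a function $\Psi\ge0$ of
the record, induction on $\ell$ gives the many-to-one formula
\begin{equation}\label{eq:m21}
\E_x\Big[\sum_{|v|=\ell}h_v\Psi(v)\Big]=h(x)\,\Q_x[\Psi(w_\ell)].
\end{equation}
We write $\F_\ell$ for the information in the first $\ell$ generations, of the tree or
of the spine according to the context.

The first lemma uses the weighted \L ukasiewicz martingale of \cite{powell,HP}.

\begin{lemma}\label{lem:doob}
For $y>0$, $\P_x(\exists v\in T: A(v)+h_v>y)\le4h(x)/y$.
\end{lemma}

\begin{proof}
Reveal the families of the vertices of generation less than $N$ in lexicographic
order. The total weight of the discovered vertices whose family is not yet revealed
is a nonnegative martingale started from $h(x)$. It is at least $A^+(v)+h_v$ when
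$v$ is reached. By Doob's inequality and $N\to\infty$, some $v$ has
$A^+(v)+h_v>y/2$ with probability at most $2h(x)/y$. The same holds for $A^-$ by
symmetry.
\end{proof}

In the next lemma everything may depend on $n$, and $\Q=\Q_{x_n}$.

\begin{lemma}\label{lem:L}
\begin{enumerate}[\rm (i)]
\item Suppose that $A_{\lceil tn\rceil}/n\to2\beta t$ and
$n^{-1}\#\{j\le tn:h(\zeta_j)>\eps n\}\to0$ in probability, for all $t,\eps>0$. Then
\eqref{L} holds.
\item Under \eqref{L}, $n^{-1}\max_{j\le tn}|A^\pm_j-\beta j|\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By monotonicity, the convergence of $A$ is locally uniform in $t$. Let $\theta$
be the first $j$ with $h(\zeta_j)>\eps n$, and let $Y_j=h(\zeta_j)+A_j-A_\theta$ for
$j\ge\theta$. With $S=\langle\Xi,h\rangle$ and $c\ge0$, Jensen's inequality gives
\[
\Q_y\Big[\frac1{h(\zeta_1)+B_1+c}\Big]=\frac1{h(y)}\E_y\Big[\frac S{S+c};S>0\Big]
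\le\frac1{h(y)+c}.
\]
So $1/Y$ is a supermartingale. Given $\F_\theta$, with probability at least $1/2$ we
have $Y_j>\eps n/2$ for all $j\ge\theta$. On that event, if $\theta\le tn$, either $A$
increases by more than $\eps n/4$ in the $\eps n/(16\beta)$ steps after $\theta$, or
$h(\zeta_j)>\eps n/4$ at all these steps. Both possibilities have vanishing
probability. Hence $\Q(\theta\le tn)\to0$.

(ii) Given $(\zeta_j,B_j)_j$, the increments of $A^+$ are independent. The $j$-th lies
in $[0,B_j]$ and has mean $B_j/2$. Under \eqref{L} we have
$\max_{j\le tn}B_j=o(n)$, and so $\sum_{j\le tn}B_j^2=o(n^2)$, in probability.
Kolmogorov's maximal inequality concludes.
\end{proof}

Given $n$ and $K$, call $v$ \emph{$K$-tame} if $A(u)+h_u\le Kn$ for all $u\preceq v$.
Siblings have the same value of $A+h$, so either all of them are tame or none is.
Let $W_\ell^K$ be the weight of the $K$-tame vertices of generation $\ell$.

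\begin{lemma}[Domination by one spine]\label{lem:domination}
For all $\ell,\ell_1,\dots,\ell_k$ and every function $\Psi\ge0$ of the record,
\[
\E_x\Big[\sum_{|v|=\ell}h_v\Psi(v)\prod_{i=1}^kW^K_{\ell_i}\Big]
\le k!\,(2Kn)^k\,h(x)\,\Q_x[\Psi(w_\ell)].
\]
\end{lemma}

\begin{proof}
Fix labels $v_0,\dots,v_{i-1}$ and work on the event that they belong to $T$. Let $S$
be the set of their strict ancestors, and $\mathcal G$ the $\sigma$-field of their
records. Let $\partial S$ be the set of children of $S$ which are not in $S$, or
$\{\rho\}$ if $S$ is empty. Given $\mathcal G$, the subtrees rooted in $\partial S$ are
independent copies of the process. A tame vertex lies in $S$ or descends from a tame
vertex of $\partial S$. Since $Mh=h$,
\[
\E_x[W^K_{\ell_i}\mid\mathcal G]\le\sum_{u\in S\text{ tame},\,|u|=\ell_i}h_u
+\sum_{w\in\partial S\text{ tame}}h_w .
\]
The first sum has at most $i$ terms, so it is at most $iKn$.

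For the second sum, fix $j<i$ and consider the tame $w\in\partial S$ whose parent is a
strict ancestor of $v_j$. Let $w^*$ be one of largest generation. Each of the others
is a sibling of an ancestor of $w^*$, so their total weight, with $w^*$ included, is
at most $A(w^*)+h_{w^*}\le Kn$. Thus the second sum is also at most $iKn$. This bound
is immediate when $S$ is empty.

Now expand the product as a sum over tame $v_1,\dots,v_k$, with $v_0=v$. Sum out
$v_k,\dots,v_1$ in turn using the bound $2iKn$, and apply \eqref{eq:m21}.
\end{proof}

\section{Marked metric measure spaces}\label{S:mmm}

\subsection{Topologies and convergence criteria}

We follow \cite{DGP,FR}. A pointed marked metric measure space
$\X=(X,d,\rho,\mu)$ carries a finite measure $\mu$ on $X\times E$, of total mass
$|\X|$. The Gromov-weak topology is generated by the monomials
\[
\Phi(\X)=\int\varphi\big((d(u_i,u_j))_{0\le i,j\le k},(e_i)_{i\le k}\big)
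\prod_{i=1}^k\mu(\dd u_i,\dd e_i),\qquad u_0=\rho,
\]
with $\varphi$ bounded and continuous and $k\ge1$. Equivalently, a sequence converges
if it embeds isometrically in one space so that the roots converge and the measures
converge weakly. The mass of a set defined by open (closed) conditions on distances
is thus lower (upper) semicontinuous. For compact spaces with full support, GHP
convergence requires in addition that the embedded spaces converge in the Hausdorff
distance.

Measures $\M_n$ converge \emph{vaguely} to $\M$ if $\M_n[F]\to\M[F]$ for all bounded
continuous $F$ which vanish on $\{|\X|<\eta\}$ for some $\eta>0$. We use the following
facts. In the first two, the distance to the root is treated as a mark.

\begin{enumerate}[(F1)]
\item \cite[Theorem~4.2]{FRv} If $\M_n[\Phi]\to\M[\Phi]$ for all monomials, and
$\sum_k\M[|\X|^k]^{-1/(2k)}=\infty$, then $\M_n\to\M$ vaguely.
\item \cite[Theorem~5.1]{FRv} Let $\X^K_n$ be obtained from $\X_n$ by decreasing its
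measure, so that their Gromov--Prohorov distance is at most $|\X_n|-|\X_n^K|$. Suppose
that $c_n\Law(\X_n^K)\to\M^K$ and $\M^K\to\M$ vaguely, and that
\[
\forall\eps>0,\qquad\lim_{K\to\infty}\limsup_n c_n\P(|\X_n|-|\X_n^K|>\eps)=0 .
\]
Then $c_n\Law(\X_n)\to\M$ vaguely.
\item \cite[Theorem~6.1]{ALW}, in the form of \cite[Lemma~4.5]{FR} and the remark
after it. Let $m_\delta(\X)$ be the smallest mass of a closed ball of radius $\delta$
centred in the support. For compact spaces with full support, vague Gromov-weak
convergence implies vague GHP convergence if
\[
\forall\delta,\eta'>0,\qquad
\lim_{\eta\to0}\limsup_n\M_n(|\X|>\eta',\,m_\delta(\X)<\eta)=0 .
\]
\item Suppose that $\M_n\to\M$ vaguely. If $\M_n[1]\to\M[1]<\infty$, the convergence is
weak. If $\M_n[|\X|]\to\M[|\X|]<\infty$, the mass-biased measures $|\X|\M_n$ converge
weakly to $|\X|\M$. In both cases, convergence of the total masses prevents mass from
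escaping.
\end{enumerate}

\subsection{The Brownian CRT and CPP}

Given $\ell_1,\dots,\ell_k$ and $b_i<\ell_i\wedge\ell_{i+1}$, consider the planar tree
whose leaves have heights $\ell_i$ and whose consecutive leaves meet at heights $b_i$.
Its distance matrix $D$ is given by $D_{0i}=\ell_i$ and
$D_{ij}=\ell_i+\ell_j-2\min(b_i,\dots,b_{j-1})$ for $i<j$. Let $\lambda$ be either
Lebesgue measure on $[0,R]$ (the \emph{ball case}) or $\delta_R$ (the \emph{sphere
case}).

In the ball case let $\N^\lambda=\N^{(R)}$. In the sphere case let $\N^\lambda$ be
$1/(\beta R)$ times the law of the Brownian CPP \cite{popovic} with variance $2\beta$,
with distances and masses multiplied by $R$. The mass of this CPP is exponential with
mean $\beta R$. With independent marks of law $\varpi$, the moments are
\begin{equation}\label{eq:CRT}
\N^\lambda_\varpi[\Phi]=\beta^{k-1}\sum_\sigma\int\varphi_\sigma(D,e)
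\prod_{i\le k}\lambda(\dd\ell_i)\varpi(\dd e_i)
\prod_{i<k}\ind_{\{0<b_i<\ell_i\wedge\ell_{i+1}\}}\dd b_i .
\end{equation}
Here $\sigma$ runs over the permutations of the $k$ leaves, and $\varphi_\sigma$ is
$\varphi$ with its arguments permuted. See \cite{legall} and
\cite[Propositions~4.2 and~4.3]{FR}. The $k$-th moment of the mass is at most
$k!\,c^k$, so the summability condition in (F1) holds.

\section{The moments of the pruned tree}\label{S:moments}

In this section everything may depend on $n$. We write $\Q=\Q_{x_n}$, and $\En$ for
the integral against the finite measure
\[
\Pn=\frac n{h(x_n)}\P_{x_n}.
\]

\subsection{From the spine to the tree}

Let $N/n\to R>0$. In the ball case put $\lambda_n(\ell)=n^{-1}\ind_{\{\ell\le N\}}$, and
in the sphere case put $\lambda_n(\ell)=\ind_{\{\ell=N\}}$. Define
\[
m_v=\lambda_n(|v|)\frac{h_v}n,\qquad
\X_n=\Big(T,\frac dn,\rho,\sum_vm_v\delta_{(v,X_v)}\Big).
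\]
Let $\X^K_n$ be its restriction to the $K$-tame vertices. Lemma~\ref{lem:domination}
gives
\begin{equation}\label{eq:D}
\En\Big[|\X_n^K|^k\sum_{|v|=\ell}\frac{h_v}n\Psi(v)\Big]\le c\,\Q[\Psi(w_\ell)],
\end{equation}
with $c=c(k,K,R)$. In particular $\En[|\X_n^K|^k]$ is bounded for every $k\ge1$.

To keep track of marks we use the following condition on a probability measure
$\varpi$. For every $\phi\in C_b(E)$, in probability,
\begin{equation}\label{M}\tag{M}
\begin{cases}
n^{-1}\sum_{j<tn}\phi(\zeta_j)\to t\varpi(\phi)\ \text{ for all }t>0
&\text{(ball case)},\\[2pt]
Q^{N-\lfloor sn\rfloor}\phi(\zeta_{\lfloor sn\rfloor})\to\varpi(\phi)\
\text{ for all }s\in[0,R)&\text{(sphere case)}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:moments}
Under \eqref{L}, the law of $\X_n$ under $\Pn$, with the marks forgotten, converges
vaguely to $\N^\lambda$ in the Gromov-weak topology. If \eqref{M} also holds, the marked
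law converges to $\N^\lambda_\varpi$.
\end{proposition}

\begin{proof}
We prove the marked statement. The unmarked one is the case where all the functions
$\phi$ below equal $1$, and then \eqref{M} is not used.

\emph{Step 1: pruning.} Call $v$ \emph{good} if $|v|\le N$ and every $u\preceq v$
satisfies
\[
\big|A^\pm(u)-\beta|u|\big|\le\eps_nn,\qquad h_u\le\eps_nn .
\]
By Lemma~\ref{lem:L}(ii) we can choose $\eps_n\to0$ so that
$p_n=\Q(w_N\text{ is not good})\to0$. Let $\X_n^g$ be the restriction of $\X_n$ to good
vertices. By \eqref{eq:m21}, $\En[|\X_n|-|\X_n^g|]=O(p_n)$. By (F1) and (F2), it is
enough to show that the moments of $\X_n^g$ converge to \eqref{eq:CRT}. For large $n$,
good vertices are $K$-tame with $K=2\beta R+1$, so \eqref{eq:D} applies to $\X_n^g$.

The good ancestors of a given vertex have total mass $O(\eps_n)$. Hence, for $k\ge2$,
the $k$-tuples in which one entry is an ancestor of another contribute
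$O(\eps_n)\En[|\X_n^g|^{k-1}]\to0$. We arrange the other tuples as $v_1<\dots<v_k$, and
set $\ell_i=|v_i|/n$ and $b_i=|v_i\wedge v_{i+1}|/n$. Product functions determine weak
convergence, so it remains to prove that
\begin{multline}\label{eq:goal}
\En\Big[\sum_{v_1<\dots<v_k}\prod_{i\le k}m_{v_i}f_i(\ell_i)\phi_i(X_{v_i})
\prod_{i<k}g_i(b_i)\Big]\\
\longrightarrow\beta^{k-1}\int\prod_{i\le k}\lambda(\dd\ell_i)f_i(\ell_i)\varpi(\phi_i)
\prod_{i<k}\int_0^{\ell_i\wedge\ell_{i+1}}g_i(b)\,\dd b .
\end{multline}
The functions $f_i,g_i,\phi_i$ are bounded and continuous. The sum is over good
vertices, none of which is an ancestor of another.

\emph{Step 2: the marks.} For $|w|\le N$, put
\[
\Theta(w)=\sum_{\ell\ge|w|}\lambda_n(\ell)f_k(\ell/n)
\big(Q^{\ell-|w|}\phi_k(X_w)-\varpi(\phi_k)\big).
\]
This function is uniformly bounded, and we claim that
\begin{equation}\label{eq:theta}
\forall s<R,\qquad\Q\Big[\max_{j\le sn}|\Theta(w_j)|\Big]\to0 .
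\end{equation}
In the sphere case $\Theta(w_j)$ is a martingale, which tends to $0$ in probability at
time $\lfloor sn\rfloor$. In the ball case $|\Theta(w_j)|\le\Q[Y\mid\F_j]$, where
\[
Y=\max_{i\le N}\Big|\frac1n\sum_{\ell=i}^Nf_k(\ell/n)
\big(\phi_k(\zeta_\ell)-\varpi(\phi_k)\big)\Big|
\]
is bounded and tends to $0$ in probability by \eqref{M}. In both cases Doob's $L^2$
inequality gives \eqref{eq:theta}.

\emph{Step 3: induction on $k$.} By \eqref{eq:D}, dropping the condition that $v_k$ is
good changes the left side of \eqref{eq:goal} by $O(p_n)$. For $k=1$, what is left is
$\varpi(\phi_1)\sum_\ell\lambda_n(\ell)f_1(\ell/n)+\Theta(\rho)$, which has the required
limit.

Let $k\ge2$, and condition on the records of $v_1,\dots,v_{k-1}$. Let $\mathcal R$ be the
set of right siblings of the ancestors of $v_{k-1}$. The admissible $v_k$ are exactly
the descendants of the vertices $w\in\mathcal R$, and then $b_{k-1}=(|w|-1)/n$. The
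subtrees rooted in $\mathcal R$ have not been revealed. By \eqref{eq:m21}, the sum over
$v_k$ has conditional expectation
\begin{equation}\label{eq:step}
\sum_{w\in\mathcal R}\frac{h_w}n\,g_{k-1}\Big(\frac{|w|-1}n\Big)
\Big(\varpi(\phi_k)\sum_{\ell\ge|w|}\lambda_n(\ell)f_k(\ell/n)+\Theta(w)\Big).
\end{equation}
Since $v_{k-1}$ is good, the vertices of $\mathcal R$ of generation at most
$j\le|v_{k-1}|$ have total weight within $\eps_nn$ of $\beta j$. So the part of
\eqref{eq:step} without $\Theta$ equals
\[
\beta\,\varpi(\phi_k)\int\lambda(\dd\ell)f_k(\ell)\int_0^{\ell\wedge\ell_{k-1}}
g_{k-1}(b)\,\dd b+o(1),
\]
uniformly. This is a continuous function of $\ell_{k-1}$. We absorb it into $f_{k-1}$
and apply the induction hypothesis, which gives the right side of \eqref{eq:goal}.

It remains to bound the part with $\Theta$. Fix $s<R$. As $v_{k-1}$ is good, the terms
with $|w|>sn$ contribute $O(R-s)+o(1)$. For the others, put
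$\Psi(v)=\max\{|\Theta(u)|:u\preceq v,\,|u|\le sn\}$. Each $h_w$ is the conditional mean
weight of the descendants of $w$ in generation $N$. So these terms contribute at most a
constant times
\[
\En\Big[|\X_n^g|^{k-1}\sum_{|v|=N}\frac{h_v}n\Psi(v)\Big]\le c\,\Q[\Psi(w_N)],
\]
which tends to $0$ by \eqref{eq:theta}. Letting $s\uparrow R$ proves \eqref{eq:goal}.
\end{proof}

The ball case proves that (i) implies (ii) in Theorem~\ref{thm:criterion}. In the sphere
case $\En[|\X_n|]=1=\N^\lambda[|\X|]$, so (F4) applies. Under \eqref{L} we therefore have:
\begin{equation}\label{eq:gamma}
\text{under }\frac{W_N}{h(x_n)}\P_{x_n},\quad\frac{W_N}n
\text{ converges to a Gamma law of shape $2$ and scale $\beta R$.}
\end{equation}
For $\theta,\eta>0$, this gives
\begin{equation}\label{eq:laplace}
\En\big[1-e^{-\theta W_N/n}\big]\to\frac\theta{1+\beta R\theta},\qquad
\Pn(W_N>\eta n)\to\frac{e^{-\eta/(\beta R)}}{\beta R}.
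\end{equation}
In particular $\liminf_n\Pn(Z_N>0)\ge1/(\beta R)$.

\subsection{From the tree to the spine}

\begin{proof}[Proof that {\rm (ii)} implies {\rm (i)} in Theorem~\ref{thm:criterion}]
Fix $t>0$, let $J=\lceil tn\rceil$, and take $\X_n$ in the ball case with $R=t+2$. We have
$\En[|\X_n|]\to R=\N^{(R)}[|\X|]$, so the mass-biased laws converge weakly by (F4).

Let $I=\{J,\dots,J+n-1\}$. Let $\mathbf Q_n$ be the probability measure on pairs $(T,v)$
given by $\En\sum_{|v|\in I}m_v(\,\cdot\,)$. Under $\mathbf Q_n$ the record of $v$ is that
of the spine, and the subtrees of the siblings are conditionally independent copies of
the process. The space $\X_n$ with the extra point $v$ converges in law. Its limit
$\mathbf Q_\infty$ is $\N^{(R)}(\dd\X)\mu(\dd v)$ restricted to $t<d(\rho,v)<t+1$.

\emph{Step 1: tightness.} Let $q_t(K)=\limsup_n\Q(w_J\text{ is not $K$-tame})$. By
Lemma~\ref{lem:doob}, for every $L$,
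\[
q_t(K)\le\limsup_n\En\big[|\X_n|;\,\text{some vertex is not $K$-tame}\big]
\le\frac{4L}K+\limsup_n\En\big[|\X_n|;\,|\X_n|>L\big].
\]
Hence $q_t(K)\to0$ as $K\to\infty$, for every $t$.

\emph{Step 2: lower bound.} For $\delta\in(0,1)$ put, in rescaled units,
\[
Y=\delta^{-1}\mu\{u:\ d(\rho,u\wedge v)<t,\ 0<d(u\wedge v,u)<\delta\}.
\]
Since $Mh=h$, the conditional mean of $Y$ under $\mathbf Q_n$ given the record of $v$ is at
most $A_J/n$. By \eqref{eq:CRT} with $k=2$ and $k=3$, under $\mathbf Q_\infty$ the variable
$Y$ has mean $2\beta t$ and variance $4\beta^2t\delta/3$. Moreover $Y$ is lower
semicontinuous. So for $\eps>0$,
\[
\limsup_n\Q\big[(2\beta t-\eps-A_J/n)^+\big]
\le2\beta t\,\limsup_n\mathbf Q_n(Y\le2\beta t-\eps)
\le2\beta t\,\frac{4\beta^2t\delta}{3\eps^2}.
\]
Letting $\delta\to0$ and then $\eps\to0$ shows that $\Q[(2\beta t-A_J/n)^+]\to0$.

\emph{Step 3: upper bound.} Let
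$\tilde A=\sum_{j\le J}B_j\ind_{\{w_j\text{ is $K$-tame}\}}$, so that $\tilde A\le Kn$.
Summing first over $u$, we find
\[
\frac{\Q[\tilde A]}n=\En\Big[\sum_{|u|,|v|\in I}m_um_v
\ind_{\{|u\wedge v|<J,\text{ the children of }u\wedge v\text{ are $K$-tame}\}}\Big].
\]
For the same reason, the terms in which $v$ is not $K'$-tame contribute at most
$Kq_{t+1}(K')+o(1)$. By symmetry, so do those in which $u$ is not $K'$-tame.

The remaining terms have sum at most $\min(H(\X_n),|\X_n^{K'}|^2)$, where
\[
H=\mu^{\otimes2}\{(u,v):\ d(\rho,u),d(\rho,v)\in[t,t+1],\ d(\rho,u\wedge v)\le t\}.
\]
For every $L$, this minimum is at most
$\min(H(\X_n),L|\X_n|)+|\X_n^{K'}|^3/L$. The function $H$ is upper semicontinuous, and
$\N[H]=2\beta t$ by \eqref{eq:CRT}. The mass-biased convergence therefore bounds the upper
limit of the integral of the first term by $2\beta t$. The integral of the second term is
$O(1/L)$ by \eqref{eq:D}. Letting $L\to\infty$ and then $K'\to\infty$, we obtain
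$\limsup_n\Q[\tilde A]/n\le2\beta t$.

We have $\tilde A=A_J$ when $w_J$ is $K$-tame. With Step~2, this gives
\[
\limsup_n\Q\big[(\tilde A/n-2\beta t)^+\big]
\le\limsup_n\Q\big[(2\beta t-\tilde A/n)^+\big]\le2\beta t\,q_t(K).
\]
Letting $K\to\infty$ shows that $A_J/n\to2\beta t$ in probability.

\emph{Step 4: weights on the spine.} The mass of
$\{u:d(\rho,u)+d(u,v)=d(\rho,v)\}$ is upper semicontinuous, and it is zero under
$\mathbf Q_\infty$ by \eqref{eq:CRT}. Hence $n^{-2}\sum_{j\le J}h(\zeta_j)\to0$ in
probability. Lemma~\ref{lem:L}(i) now gives \eqref{L}.
\end{proof}

\section{Proof of the invariance principles}\label{S:proofs}

From now on the offspring law and $h$ do not depend on $n$.

\subsection{Proof of Theorem~\ref{thm:ergodic}}

The next lemma controls the vertices far from the root without any survival estimate. Its
proof adapts the classical argument for Hopf's maximal inequality, see \cite{krengel}.

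\begin{lemma}\label{lem:occupation}
Suppose that Assumption~\ref{ass} holds and that $0<\Sigma^2\le\infty$. For $\pi$-almost
every $x$,
\[
\limsup_{y\to\infty}\frac1y\,\Q_x\Big[\sum_{j\ge0}\frac{\ind_{\{A_j\le y\}}}{h(\zeta_j)}\Big]
\le\frac1{\Sigma^2}.
\]
\end{lemma}

\begin{proof}
Let $b(x)=\Q_x[B_1\wedge L]$, let $c>1/\hp(b)$, and put $f=1/h-cb$. Since $\hp(1/h)=1$, we
have $\hp(f)<0$. Define $g_0=0$ and $g_{k+1}=(f+Qg_k)^+$. These functions are integrable and
increase to a function $g$ with $g\ge f+Qg$. The set $\{g<\infty\}$ is absorbing, so its
$\hp$-measure is $0$ or $1$.

Let $D_k=\{g_{k+1}>0\}$. Then
\[
\hp(g_k)\le\hp(g_{k+1})=\hp\big(\ind_{D_k}(f+Qg_k)\big)\le\hp(f\ind_{D_k})+\hp(g_k),
\]
so $\hp(f\ind_{D_k})\ge0$. If $g=\infty$ almost everywhere, the sets $D_k$ increase to a set
of full measure, which contradicts $\hp(f)<0$. Hence $g<\infty$ almost everywhere.

If $g(x)<\infty$, then $g(\zeta_k)+\sum_{j<k}f(\zeta_j)$ is a supermartingale under $\Q_x$.
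Stop it at $\tau=\min\{j:A_j>y\}$. This gives
\[
\Q_x\Big[\sum_{j<\tau}\frac1{h(\zeta_j)}\Big]
\le g(x)+c\,\Q_x\Big[\sum_{j<\tau}B_{j+1}\wedge L\Big]\le g(x)+c(y+L).
\]
Let $c\downarrow1/\hp(b)$ and $L\to\infty$ along sequences, and note that
$\hp(b)\uparrow\Sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
\emph{Regular and mixing points.} Under $\Q_{\hp}$ the sequence $(\zeta_j,B_j)_{j\ge1}$ is
stationary. It is ergodic, because $y\mapsto\Q_y(D)$ is bounded and $Q$-harmonic for every
shift-invariant event $D$. Apply Birkhoff's theorem to $B_j$ and to a countable
convergence-determining family of functions $\phi$. This gives the first two conditions of
regularity for almost every $x$. Since $\E_x[Z_j]=h(x)Q^j(1/h)(x)$, the third is the
pointwise ergodic theorem for $Q$ on $L^1(\hp)$ \cite{krengel}.

If $Q$ is irreducible and aperiodic, then $Q^n(x,\cdot)\to\hp$ in the $(1+1/h)$-norm for all
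$x$ in an absorbing set of full measure \cite[Theorem~14.0.1]{MT}. Regular points of that
set are mixing: use convergence in total variation for large $j$, and dominated convergence
for the finitely many other $j$.

\emph{Balls.} Let $x$ be regular. Lemma~\ref{lem:L}(i) gives \eqref{L}, and the ball case of
\eqref{M} holds with $\varpi=\hp$. So Proposition~\ref{prop:moments} applies. Multiplying
the measure by the bounded continuous function $K\wedge(1/h)$ of the mark is a continuous
operation. It turns the limit measure $\mu\otimes\hp$ into $\mu\otimes(1\wedge Kh)\pi$,
which increases to $\mu\otimes\pi$ as $K\to\infty$.

The resulting discrete measure is below that of $\bar\T_n^{(R)}$. With
$N=\lfloor Rn\rfloor$, the missing mass has $\En$-integral
\[
\frac1{nh(x)}\sum_{j\le N}\E_x[Z_j]
-\Q_x\Big[\frac1n\sum_{j\le N}K\wedge\frac1{h(\zeta_j)}\Big]
\longrightarrow R\,\pi\big((1-Kh)^+\big).
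\]
This vanishes as $K\to\infty$, so (F2) gives the convergence of $\bar\T_n^{(R)}$.

\emph{Spheres.} If $x$ is mixing, the same argument in the sphere case with $N=n$ gives
\begin{equation}\label{eq:sphere}
n\Law_x(\bar\U_n)\longrightarrow\frac{h(x)}\beta\,\Law(\text{Brownian CPP with marks }\pi)
\end{equation}
vaguely. For fixed $\eta>0$, the restrictions to $\{Z_n\ge\eta n\}$ converge weakly. A
diagonal choice of $\eta_n\to0$ gives (ii).

\emph{The whole tree.} By Lemma~\ref{lem:doob}, Markov's inequality and \eqref{eq:m21},
\begin{equation}\label{eq:far}
n\P_x\big(\#\{v:|v|\ge Rn\}>\eps n^2\big)\le\frac{4h(x)}K
+\frac{h(x)}{\eps n}\,\Q_x\Big[\sum_{j\ge Rn}\frac{\ind_{\{A_j\le Kn\}}}{h(\zeta_j)}\Big].
\end{equation}
Suppose that $\Sigma^2<\infty$ and $R>K/\Sigma^2$. For almost every $x$, Birkhoff's theorem
shows that $n^{-1}\sum_{j<Rn}\ind_{\{A_j\le Kn\}}/h(\zeta_j)\to K/\Sigma^2$ almost surely. By
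Fatou's lemma and Lemma~\ref{lem:occupation}, the last term of \eqref{eq:far} tends to $0$.
Letting $R\to\infty$ and then $K\to\infty$, (F2) completes the proof of (i).

If $\Sigma^2=\infty$, take $R=0$ in \eqref{eq:far}. The last term tends to $0$ by
Lemma~\ref{lem:occupation}, and $K$ is arbitrary. This proves (iii).
\end{proof}

\subsection{Tightness and proof of Theorem~\ref{thm:GHP}}

Fix $\delta,\eta>0$ and let $m=\lfloor\delta n\rfloor$. We use two versions of the notion of
a \emph{fat} vertex.
\begin{itemize}
\item In the sphere version, its descendants at distance $m$ have total weight more than
$\eta n$.
\item In the ball version, its descendants at distances in $(\delta n,2\delta n)$ have total
weight more than $\eta n^2$.
\end{itemize}
In both versions, a vertex is \emph{thin} if it has a descendant at distance $m$ but is not
fat.

\begin{lemma}\label{lem:thin}
Suppose that \eqref{L} holds along $(x_n)$, and that
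$\limsup_n\Pn(Z_{\lfloor tn\rfloor}>0)\le1/(\beta t)$ for all $t>0$. Let $k=0$, or let
$k/n\to s>0$. In both versions,
\[
\lim_{\eta\to0}\limsup_n\Pn(U_k\text{ contains a thin vertex})=0 .
\]
\end{lemma}

\begin{proof}
Put $c=1/(\beta\delta)$, and $s=0$ if $k=0$. Define
\[
p(y)=\P_y(Z_m>0),\qquad f(y)=\min\big(\P_y(\rho\text{ is fat}),\,ch(y)/n\big).
\]
Then $\P_y(\rho\text{ is thin})\le p(y)-f(y)$.

We first show that $f(y)$ is close to $ch(y)/n$ for most types $y$ in generation $k$. Let
\begin{equation}\label{eq:Delta}
\Delta_n(y)=\sum_{i\ge1}2^{-i}\,\Q_y\Big[1\wedge\frac1n\max_{j\le in}
\big(|A_j-2\beta j|+h(\zeta_j)\big)\Big].
\end{equation}
Thus \eqref{L} holds along $(y_n)$ exactly when $\Delta_n(y_n)\to0$. Along any such sequence,
Proposition~\ref{prop:moments} gives $\liminf_n nf(y_n)/h(y_n)\ge c-\eps(\eta)$, where
\[
c-\eps(\eta)=ce^{-c\eta}\qquad\text{or}\qquad
c-\eps(\eta)=\N\big(\mu\{\delta<d(\rho,\cdot)<2\delta\}>\eta\big),
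\]
according to the version. In both cases $\eps(\eta)\to0$ as $\eta\to0$. By the Markov
property, $\Delta_n(\zeta_k)\to0$ in $\Q_{x_n}$-probability. Therefore
$D=\sum_{|v|=k}(ch_v/n-f(X_v))$, which is nonnegative, satisfies
\[
\limsup_n\En[D]=\limsup_n\Q_{x_n}\Big[c-\frac{nf(\zeta_k)}{h(\zeta_k)}\Big]\le\eps(\eta).
\]

Let $S=\sum_{|v|=k}(p-f)(X_v)\ge0$, so that $\sum_{|v|=k}p(X_v)=cW_k/n+S-D$. The branching
property gives
\[
\P(Z_{k+m}>0\mid\F_k)\ge1-e^{-(cW_k/n+S-D)}
\ge\big(1-e^{-cW_k/n}\big)+e^{-cW_k/n}\big(1-e^{-S}\big)-D .
\]
Integrate this against $\Pn$. By \eqref{eq:laplace}, the first term on the right tends to
$c/(1+\beta sc)=1/(\beta(s+\delta))$. When $k=0$, this follows instead from $h(x_n)/n\to0$.
By hypothesis, the upper limit of the left side is at most the same number. Hence
\[
\limsup_n\En\big[e^{-cW_k/n}(1-e^{-S})\big]\le\eps(\eta).
\]

Given $\F_k$, a thin vertex exists in $U_k$ with probability at most
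$1\wedge S\le2(1-e^{-S})$. Also $\Pn(W_k>Kn)\le1/K$. So the upper limit in the statement is at
most $1/K+2e^{cK}\eps(\eta)$. Let $\eta\to0$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GHP}]
Clearly (c) implies (b). Assume (b). Let $\psi\ge0$ be continuous, not identically zero and
supported in $[1,2]$, and put
\[
F(\X)=1\wedge\Big(\int\psi(d(\rho,u))\,\dd\mu-1\Big)^+ .
\]
By Theorem~\ref{thm:ergodic}, $n\E_x[F(\bar\T_n)]\to h(x)\N[F]$, and this limit is positive.
By (b), $\E_x[F(\bar\T_n)\mid Z_n>0]\to\beta\N[F]$. Since $F(\bar\T_n)=0$ when $Z_n=0$, taking
the ratio gives (a).

Assume (a), and let $x_n=x$. Then $T$ is almost surely finite, and
$\Pn(Z_n>0)\to1/\beta$ by \eqref{eq:laplace}. As
$\limsup_n\Pn(Z_{\lfloor Rn\rfloor}>0)\le1/(\beta R)$, Theorem~\ref{thm:ergodic} and (F2) show
that the whole tree converges vaguely in the Gromov-weak topology.

To check (F3), we cut the tree at the generations $im$, as in \cite{FR}. If $Z_m=0$, every
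ball of radius $4\delta$ is the whole tree and there is nothing to prove. Otherwise, every
vertex is within distance $2m$ of an ancestor which lies in some generation $im$ and has a
descendant at distance $m$. Consider the following three events.
\begin{enumerate}[(1)]
\item The tree has height less than $Rn$.
\item No generation $im\le Rn$ contains a thin vertex, in the ball version.
\item The vertices with $|v|\le Rn$ and $h_v>K$ have total weight at most $\eta n^2/2$.
\end{enumerate}
When all three occur, each ball of radius $4\delta$ has weight more than $\eta n^2$. It
therefore contains at least $\eta n^2/(2K)$ vertices.

We now bound the upper limit of the $\Pn$-measure of each complement. For (1) it is at most
$1/(\beta R)$. For (2) it tends to $0$ with $\eta$, by Lemma~\ref{lem:thin}. For (3) it is at
most $2R\,\hp(h\ge K)/\eta$, by \eqref{eq:m21} and regularity. Choosing $R$, $\eta$ and $K$ in
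this order verifies (F3). This proves vague GHP convergence.

The height is continuous for the GHP topology, and $\N(\hgt=1)=0$. So the restrictions to
$\{Z_n>0\}=\{\hgt\ge1\}$ converge vaguely. Their total masses converge too, and (F4) gives (c).

Finally let $x$ be mixing. If $U_{n-m}$ has no thin vertex in the sphere version, every ball
of radius $2\delta$ in $\bar\U_n$ has weight more than $\eta n$. The vertices of $U_n$ with
$h_v>K$ are handled as in (3), using $\limsup_n\Q_x(h(\zeta_n)>K)\le\hp(h\ge K)$. Thus (F3)
applies to \eqref{eq:sphere}, and (F4) gives the conditional convergence.
\end{proof}

\subsection{The survival probability}

Write $u_n(y)=\P_y(Z_n>0)$.

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
Since \eqref{L} is uniform on $C$, the function $h$ is bounded on $C$, and \eqref{eq:gamma} and
\eqref{eq:laplace} hold uniformly on $C$. In particular the lower bound in (i) always holds. Let
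$a=\inf_Ch$ and $\kappa_n=\sup_Cu_n/h$, which is nonincreasing in $n$.

(i) Assume \eqref{G}. Given $k$ and $r$, let $\mathcal S$ be the set of vertices $v$ with
$k\le|v|<k+r$ and $X_v\in C$ which have no strict ancestor with these two properties. By
\eqref{eq:m21}, the total weight $W_{\mathcal S}$ of $\mathcal S$ satisfies
$\E[W_{\mathcal S}\mid\F_k]\le W_k$. Outside $G(k+r,r)$, every vertex of generation $k+r$ has an
ancestor in $\mathcal S$.

Taking $r=k$, we obtain for $y\in C$
\[
u_{2k}(y)\le\P_y(G(2k,k))+\E_y[1\wedge(W_k/a)].
\]
By \eqref{eq:gamma}, the last term tends to $0$ uniformly on $C$. Hence $\kappa_n\to0$.

Now fix $t>0$, $\eps\in(0,1)$ and $\theta>1$. Put $k=\lfloor tn\rfloor$ and
$r=\lceil\eps tn\rceil$, and suppose that $\kappa_m\le1/n$. For large $n$ we then have
$1-u_m\ge e^{-\theta h/n}$ on $C$. By the branching property at $\mathcal S$ and Jensen's
inequality,
\[
u_{m+k+r}(y)-\P_y(G(k+r,r))\le\E_y\big[1-e^{-\theta W_{\mathcal S}/n}\big]
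\le\E_y\big[1-e^{-\theta W_k/n}\big].
\]
By \eqref{G} and \eqref{eq:laplace}, $n\kappa_{m+k+r}\le\theta/(1+\beta t\theta)+o(1)$, where the
error does not depend on $m$. Taking $\theta$ close to $1$, we find $n_0$ such that, for all
$n\ge n_0$ and all $m$,
\[
\kappa_m\le\frac1n\quad\Longrightarrow\quad\kappa_{m+k+r}\le\frac1{n'},\qquad
n'=\big\lceil(1+(1-\eps)\beta t)n\big\rceil .
\]

Choose $m_0$ with $\kappa_{m_0}\le1/n_0$ and iterate. This gives sequences with
$\kappa_{m_i}\le1/n_i$ and
\[
m_{i+1}-m_i\sim(1+\eps)tn_i,\qquad n_{i+1}-n_i\sim(1-\eps)\beta tn_i .
\]
For $m_i\le m\le m_{i+1}$ we have $m\kappa_m\le m_{i+1}/n_i$. Hence
\[
\limsup_m m\kappa_m\le\frac{(1+\beta t)(1+\eps)}{(1-\eps)\beta}.
\]
Letting $t,\eps\to0$ proves the uniform estimate.

For the last assertion of (i), start from $y\in C$. On $G(n,r)$, some vertex in the first $n$
generations has its type in $C$ and is the root of a subtree with $L_C\ge r$. The mean number of
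vertices with type in $C$ in these generations is at most $(n+1)h(y)/a$. So
$\P_y(G(n,r))=O(n)\sup_{z\in C}\P_z(L_C\ge r)$, which gives \eqref{G}.

(ii) Let $x_n\in C$. The hypotheses of Lemma~\ref{lem:thin} hold, and we use its sphere version
with $\delta=\eps/4$. On $G(n,\lceil\eps n\rceil)$, some ancestral line stays outside $C$ from
generation $(i-1)m$ to generation $(i+1)m\le n$, for some $i\ge1$. The vertex of this line in
generation $im$ is thin or fat.

If it is fat, then the vertices of generation $(i+1)m$ whose line contains $m$ successive types
outside $C$ have total weight more than $\eta n$. By \eqref{eq:m21}, this event has
$\Pn$-measure at most $\eta^{-1}$ times the probability that the spine has such a run before
time $n$, which tends to $0$. The thin case is covered by Lemma~\ref{lem:thin}. The number of
values of $i$ is bounded, and so is $h$ on $C$. Hence \eqref{G} follows.
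\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) An atom of $\pi$ satisfies every almost sure statement. So $x$ is regular, and by Birkhoff's
theorem the gaps between the visits of the spine to $x$ before time $n$ are $o(n)$. Apply
Theorem~\ref{thm:survival} with $C=\{x\}$. It shows that the tail condition implies (a), and that
(a) implies \eqref{G}.

Assume (a), and let $p=\P_x(G(\infty,n))$ and $q=\P_x(L_C\ge n)$. For every integer $R$ we have
$p\le\P_x(G(Rn,n))+u_{Rn}(x)$. Hence $np\to0$.

Let $Y$ be the number of strict descendants of $\rho$ which are the first return to type $x$ on
their line. Let $\tau$ be the return time of the spine to $x$. By \eqref{eq:m21},
$\E_x[Y]=\Q_x(\tau<\infty)=1$. A sibling $w$ of the spine yields at most $h_w/h(x)$ first returns
on average. So Kac's formula gives
\[
s^2:=\E_x[Y^2]\le1+\frac{\Q_x[A_\tau]}{h(x)}=1+\frac{\Sigma^2}{h(x)\hp(\{x\})}<\infty .
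\]
The branching property gives $1-p=\E_x[(1-p)^Y;L_C<n]$. With the Cauchy--Schwarz inequality,
\[
q-ps\sqrt q\le\E_x[(1-p)^Y;L_C\ge n]=\E_x[(1-p)^Y]-(1-p)\le p^2s^2/2 .
\]
Thus $\sqrt q\le2ps$, and $n^2q\to0$.

(ii) and (iii). In case (iii), take the constant $V$ to be at least $\max(1,\sup h)$. In both
cases $\sup_jM^jV\le c'V$, and \eqref{eq:unif} gives $\E_x[Z_n]\to h(x)$. For $\phi\in C_b(E)$ it
also gives
\begin{equation}\label{eq:mix}
\Q_y|Q^m\phi(\zeta_j)-\hp(\phi)|=\frac{M^j\big|M^m(h\phi)-h\,\pi(h\phi)\big|(y)}{h(y)}
\le\eps_m\frac{V(y)}{h(y)},
\end{equation}
where $\eps_m\to0$ depends on $\phi$ only. So every regular point is mixing. We next prove
regularity and choose a set $C$.

In case (ii), $Q^n\phi\to\hp(\phi)$ pointwise for every bounded measurable $\phi$. Bounded
$Q$-harmonic functions are therefore constant. Hence the almost sure ergodic limits hold from
every $x$, and every $x$ is regular. In particular the functions $\Delta_n$ of \eqref{eq:Delta}
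tend to $0$ pointwise. By Egorov's theorem there is a set $C$ with $\pi(V\ind_{C^c})\le1/4$ on
which $\Delta_n\to0$ uniformly and $V$ and $1/h$ are bounded. Put $f=V\ind_{C^c}$.

In case (iii), let $C=\{h\ge a\}$ with $a>0$. By \eqref{eq:mix}, for $\phi\in C_b(E)$ and
$\psi=\phi-\hp(\phi)$,
\[
\big|\Q_y[\psi(\zeta_j)\psi(\zeta_{j+m})]\big|=O(\eps_m)
\]
uniformly in $j$ and $y\in C$. So $n^{-1}\sum_{j<n}\phi(\zeta_j)\to\hp(\phi)$ in $L^2$, uniformly
on $C$. Apply this to $\phi=K\wedge(\gamma/h)$, and apply \eqref{eq:unif} to $(\gamma-Kh)^+$.
Letting $K\to\infty$, we obtain $n^{-1}\sum_{j<n}(\gamma/h)(\zeta_j)\to\Sigma^2$ in $L^1$,
uniformly on $C$. The process $A_n-\sum_{j<n}(\gamma/h)(\zeta_j)$ is a martingale, and
\[
\Q_y[B_j^2]\le\frac{\E_y[Z_{j-1}]}{h(y)}\sup_z\E_z[\langle\Xi,h\rangle^3]
\]
is bounded in $j$ and $y\in C$. So $A_n/n\to\Sigma^2$ in probability, uniformly on $C$. As $h$ is
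bounded, \eqref{L} holds uniformly on $C$. As $a$ is arbitrary, every $x$ is regular. Now fix $a$
so small that the continuous function $f=V\min(1,(2-h/a)^+)$ has $\pi(f)\le1/4$.

In both cases $f\ge V\ind_{C^c}$, and \eqref{eq:unif} provides $r_0$ with
$M^{r_0}f\le h/4+V/4\le V/2$. Counting the lines which are outside $C$ at generations
$r_0,2r_0,\dots,kr_0$ gives
\[
\P_y(L_C\ge kr_0)\le2^{-k}V(y),\qquad y\in E .
\]
So Theorem~\ref{thm:survival}(i) applies, and $n\kappa_n\to1/\beta$.

For an arbitrary $x$, stop each line at its first visit to $C$ after the root. The vertices so
obtained have mean total weight at most $h(x)$. With $r=\lceil\sqrt n\rceil$,
\[
nu_n(x)\le n\P_x(L_C\ge r)+h(x)\,n\kappa_{n-r}\le o(1)V(x)+h(x)\big(1/\beta+o(1)\big),
\]
where the errors do not depend on $x$. This proves (a) at every $x$.

In case (iii), this upper bound is uniform on $E$. The matching lower bound is uniform on each
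set $\{h\ge a\}$ by \eqref{eq:laplace}, and on $\{h<a\}$ it holds trivially up to an error
$a/\beta$. So the estimate is uniform on $E$.
\end{proof}

\end{document}
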